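\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dF}{d_{\mathcal F}}

\begin{document}

\title[Obstructions for arbitrary Lagrangians]{Obstructions to deforming arbitrary Lagrangian submanifolds in log-symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens and Zambon proved that the Kuranishi class is the only obstruction to extending a first order deformation of a compact Lagrangian contained in the singular locus of an orientable log-symplectic manifold. We prove this for every compact Lagrangian in every log-symplectic manifold. More generally, for any Lagrangian, a deformation of order $2k$ agrees to order $k$ with a smooth deformation near any compact subset, and every formal deformation is the Taylor series of a smooth one. The bound $2k$ is optimal, and on a non-compact Lagrangian a first order deformation can be obstructed at any prescribed order. We also show that the DGLA of Geudens and Zambon need not be formal, which answers a question of theirs.
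\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In a symplectic manifold, the Lagrangian submanifolds near a given one are described by closed one-forms \cite{W}, so deforming a Lagrangian is a linear problem. The mildest degenerations of symplectic structures are the log-symplectic ones \cite{GMP}: Poisson structures $\Pi$ on $M^{2n}$ for which $\wedge^n\Pi$ vanishes transversally, along a hypersurface $Z$ called the singular locus. Here the answer depends on the position of the Lagrangian $L$ relative to $Z$, and two positions have been studied.

If $L$ is transverse to $Z$, the problem is still linear, by the neighborhood theorem of Kirchhoff-Lukat \cite{KL}, see also \cite{GZb}. If $L^n$ lies in $Z$ and $M$ is orientable, Geudens and Zambon \cite{GZ} describe the nearby Lagrangians by pairs $(\alpha,f)$, a foliated one-form and a function on $L$, which solve the Maurer--Cartan equation of a differential graded Lie algebra (DGLA). They find obstructed first order deformations. They also prove that, for compact $L$, a first order deformation is tangent to a smooth path as soon as its Kuranishi class vanishes \cite[Prop.~4.19, Cor.~4.21]{GZ}. To our knowledge this is the strongest result of its kind so far. Its proof uses that the foliation of a compact connected $L\subset Z$ either is a fibration or has dense leaves.

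A general Lagrangian is in neither position. It can cross $Z$ in some places, touch it to infinite order in others, and lie in it along an open set. This paper answers the following questions.
\begin{itemize}
\item[1)] Is the Kuranishi class the only obstruction for every compact Lagrangian?
\item[2)] Which deformations of higher order, and which formal deformations, come from smooth ones?
\item[3)] What remains true without compactness? In \cite[Rem.~4.20]{GZ} the criterion is expected to fail.
\item[4)] Is the criterion explained by formality of the DGLA? This is left open in \cite[Rem.~3.11]{GZ}.
\end{itemize}

\medskip
\noindent\textbf{Summary of results.}
A deformation of order $k$ is a family of submanifolds $L_s$, with $s\in\RR^r$ and $L_0=L$, which solves the Lagrangian equations up to an error $O(|s|^{k+1})$. A smooth deformation solves them exactly. Families are germs along $L$, so if $L$ is not compact the range of $s$ may shrink at infinity. See \S\ref{ss:def} for precise definitions. Our main result assumes nothing about the position of $L$, about orientability, or about compactness.

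\begin{thmx}\label{A}
Let $L$ be a Lagrangian submanifold of a log-symplectic manifold.
\begin{enumerate}[i)]
\item Let $k\geq1$, and let $V\subset L$ be open with compact closure. Every deformation of $L$ of order $2k$ agrees to order $k$ over $V$ with a smooth deformation of $V$.
\item Every formal deformation of $L$ is the Taylor series of a smooth deformation of $L$.
\end{enumerate}
\end{thmx}

Part i) has the shape of Greenberg's approximation theorem for polynomial equations \cite{Gr}, here for a system of differential equations. For coisotropic submanifolds of symplectic manifolds, the passage from formal to actual deformations was raised by Oh and Park \cite[\S11]{OP}.

For $k=1$ we can also locate the obstruction. Let $L^\circ$ be the interior of $L\cap Z$ in $L$. Over $L^\circ$, a first order deformation is a pair $(\alpha_1,f_1)$ as in \cite{GZ}.

\begin{thmx}\label{B}
Let $L^n$ be a compact Lagrangian submanifold of a log-symplectic manifold $M^{2n}$. For a first order deformation $v$ of $L$, the following are equivalent:
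\begin{enumerate}[i)]
\item $v$ is the velocity of a smooth path of Lagrangian submanifolds,
\item the Kuranishi class $Kr(v)$ vanishes,
\item $\alpha_1$ extends to a closed one-form on $\{p\in L^\circ: f_1(p)\neq0\}$.
\end{enumerate}
If $L^\circ$ is empty, then for all $k$, every deformation of order $k$ agrees to order $k$ with a smooth one.
\end{thmx}

So tangencies with $Z$, however degenerate, cause no obstruction unless they fill an open subset of $L$. The next result shows that these statements are sharp in three respects.

\begin{thmx}\label{C}
\begin{enumerate}[i)]
\item For no $k$ can the order $2k$ in Theorem \ref{A} be lowered to $2k-1$.
\item For each $m\geq2$ there are a connected non-compact Lagrangian $L^3$, contained in the singular locus of an orientable log-symplectic $6$-manifold, and a first order deformation of $L$ which extends to order $m$ but not to order $m+1$.
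\item If $Z$ is allowed to have normal crossings, then a first order deformation of a compact Lagrangian can have zero Kuranishi class and be tangent to no smooth path.
\end{enumerate}
\end{thmx}

Part ii) confirms the expectation of \cite{GZ}. It shows moreover that no finite order in place of $2k$ allows one to take $V=L$ in Theorem \ref{A} for all $L$. Finally, the answer to 4) is negative.

\begin{thmx}\label{D}
There is a Lagrangian $2$-torus, contained in the singular locus of an orientable log-symplectic $4$-manifold, whose DGLA is not formal.
\end{thmx}

We take from \cite{GZ} the local model and the idea of solving the equation by rescaling $f$ with the exponential of a leafwise primitive \cite[Prop.~4.13]{GZ}. The work lies in finding this primitive. We extract it from the terms of order at most $2k$ on an open set (Lemma \ref{exact}). It can blow up at the boundary of that set, and we correct it there using partitions of unity that are constant along the leaves (Proposition \ref{prim}). The correction is local, which allows us to glue with the linear theory on the rest of $L$.

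\medskip
\noindent\textbf{Organization of the paper.}
In \S\ref{s:models} we set up the deformation problem and its local models. The results on foliations are in \S\ref{s:fol}. Theorems \ref{A} and \ref{B} are proved in \S\ref{s:real}, and Theorems \ref{C} and \ref{D} in \S\ref{s:ex}.

\section{Lagrangian submanifolds in arbitrary position}\label{s:models}

In this section we define deformations of finite order, and we write down their equations near the points where $L$ is tangent to $Z$ and away from them. Manifolds have no boundary and submanifolds are embedded. Shrinking $M$, we assume that $L$ is a closed subset. We denote by $\omega=-\Pi^{-1}$ the $b$-symplectic form of $\Pi$.

\subsection{Deformations of finite order}\label{ss:def}
As in \cite{GZ}, a submanifold $L$ is \emph{Lagrangian} if $T_pL\cap T_p\cO$ is a Lagrangian subspace of $T_p\cO$ for all $p\in L$, where $\cO$ is the symplectic leaf through $p$. The leaves in $Z$ have dimension $2n-2$. So either $\dim L=n$, or $\dim L=n-1$ and each component of $L$ lies in a leaf of $Z$.

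A submanifold is coisotropic when the projection of $\Pi$ to the second exterior power of its normal bundle vanishes. We call this projection the \emph{defect}. A coisotropic submanifold of dimension $n-1$ is Lagrangian. One of dimension $n$ is Lagrangian unless one of its tangent spaces is contained in that of a leaf of $Z$. Hence a submanifold $\mathcal C^1$-close to a Lagrangian is Lagrangian exactly when its defect vanishes.

A \emph{family} is a germ along $L\times\{0\}$ of a submanifold of $M\times\RR^r$ which submerses to $\RR^r$ and has fiber $L$ over $0$. Families form a sheaf on $L$. A \emph{chart} over an open set $V\subset L$ identifies a neighborhood of $V$ in $M$ with an open subset of a vector bundle over $V$, sending each $p\in V$ into the fiber over $p$. In a chart, a family is given by sections $\sigma(p,s)$, defined and smooth near $V\times\{0\}$.

\begin{defi}
Let $1\leq k\leq\infty$. A family is a \emph{deformation of order $k$} if the defect of its fibers vanishes at $s=0$ together with its derivatives of order at most $k$. It is a \emph{smooth deformation} if the defect is zero. Two families \emph{agree to order $k$} if their sections have the same derivatives of order at most $k$ at $s=0$.
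\end{defi}

These notions do not depend on charts. By Borel's lemma, the formal deformations are the Taylor series of the deformations of order $\infty$. In a tubular neighborhood, the defect of $sv+s^2w$ has an expansion
\[
sD_1v+s^2\big(D_1w+D_2(v)\big)+O(s^3).
\]
Up to nonzero constants, $D_1$ and $D_2$ are given by the first two brackets of the $L_\infty$-algebra of Cattaneo and Felder \cite{CF}. A \emph{first order deformation} is a normal field $v$ with $D_1v=0$, and $Kr(v)$ is the class of $D_2(v)$ modulo the image of $D_1$. Thus $Kr(v)=0$ if and only if $v$ is the velocity of a deformation of order two.

\subsection{Local models}
Let $\pi$ be the projection of a tubular neighborhood of $Z$. A metric on the normal bundle gives a fiber coordinate $t$, defined up to sign. We use the normal form of \cite{GMP}: the tubular neighborhood can be chosen so that
\begin{equation}\label{eq:Z}
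\omega=\pi^*\theta\wedge d\log|t|+\pi^*\varpi .
\end{equation}
Here $\theta$ and $\varpi$ are closed forms on $Z$, the kernel of $\theta$ is the symplectic foliation, and $\varpi$ extends the leafwise symplectic form. This needs neither orientability nor compactness. Indeed, in any tubular neighborhood $\omega=\pi^*\theta\wedge d\log|t|+\mu$ with $\theta$ and $\mu$ smooth and closed. Let $\varpi$ be the pullback of $\mu$ to $Z$. Then $\mu-\pi^*\varpi$ vanishes along $Z$ as a $b$-form and has a primitive vanishing along $Z$, so Moser's argument applies.

\begin{lemma}\label{low}
If $\dim L=n-1$, there is a chart over $L$ in which the defect is a linear differential operator.
\end{lemma}
\begin{proof}
The form $\theta$ pulls back to zero on $L$, so near $L$ we have $\theta=dx$ with $x|_L=0$. Apply Weinstein's theorem to $L\subset\{x=0\}$, and flow along the vector field spanning $\ker\varpi$ on which $\theta$ equals $1$. Together with \eqref{eq:Z}, this gives a chart in $\RR\oplus E\oplus T^*L$, for a Euclidean line bundle $E$, in which $\Pi=\partial_x\wedge t\partial_t+\Pi_{T^*L}$. Up to signs, the defect of a section $(a,f,\alpha)$ is $(f,da,df,d\alpha)$.
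\end{proof}

Now let $\dim L=n$, and consider the closed set
\[
\Sigma=\{p\in L\cap Z: T_pL\subset T_pZ\},
\]
which contains $L^\circ$. An open subset $V$ of $L\setminus\Sigma$ is transverse to $Z$. Hence a neighborhood of $V$ in $M$ is isomorphic to a neighborhood of the zero section in the $b$-cotangent bundle ${}^bT^*V$, by a map which is the identity on $V$. This is \cite[Thm.~4.2]{KL} for compact Lagrangians, and the Lagrangian case of the $b$-Gotay theorem \cite[\S2]{GZb} in general. We call such a map a \emph{Weinstein chart}. In it, the defect of a $b$-one-form $\beta$ is $d\beta$.

Near $\Sigma$ we use the model of \cite{GZ}, with two changes: the line bundle may be nontrivial, and $L$ need not be the zero section. Suppose that a manifold $W$ carries a nowhere vanishing closed one-form $\theta$ and a vector field $X$ with $\theta(X)=1$. Let $\cF$ be the foliation $\ker\theta$, with leafwise differential $\dF$. We identify foliated forms with forms annihilated by $X$. Then $T^*\cF\subset T^*W$ inherits the tautological one-form $\lambda$, and
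\begin{equation}\label{eq:ext}
d(\alpha+g\theta)=\dF\alpha+\theta\wedge(\pounds_X\alpha-\dF g),\qquad \alpha\in\Omega^1(\cF),\ g\in C^\infty(W).
\end{equation}
Sections of a Euclidean line bundle are differentiated using its flat metric connection.

\begin{prop}\label{model}
There is an open neighborhood $W$ of $\Sigma$ in $L$ with $\theta$ and $X$ as above, a Euclidean line bundle $E\to W$, a closed $\gamma\in\Omega^1(\cF)$, and a chart in $T^*\cF\oplus E$ in which $Z=\{t=0\}$, $W$ is the graph of a section $(0,f_0)$, and
\begin{equation}\label{eq:model}
\omega=\theta\wedge(d\log|t|+\gamma)-d\lambda .
\end{equation}
In this chart the defect of a section $(\alpha,f)$ is
\begin{equation}\label{eq:defect}
\big(\dF\alpha,\ \dF f+f\eta\big),\qquad\text{where }\ \eta=\gamma-\pounds_X\alpha .
\end{equation}
\end{prop}
\begin{proof}
The map $\pi|_L$ is the identity on $\Sigma$ and an immersion along $\Sigma$. So it embeds a neighborhood $W$ of $\Sigma$ in $Z$, and we identify $W$ with $\pi(W)$. For $p\in\Sigma$ the space $T_pL\cap T_p\cO$ has dimension $n-1$, so $\theta$ is nonzero on $T_pL$. Shrink $W$ so that $\theta$ pulls back to a nowhere vanishing form on it, and choose $X$.

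The form $\varpi$ vanishes on $T\cF$. At points of $W\setminus Z$ this follows from \eqref{eq:Z}. At $p\in W\cap Z$ it holds because $T_p\cF=T_pL\cap T_p\cO$, by dimension. Hence $\pi(W)$ is a Lagrangian submanifold of $Z$ transverse to the leaves. By \cite[Prop.~1.9]{GZ}, such a submanifold has a neighborhood which is Poisson diffeomorphic, by a map fixing it pointwise, to a neighborhood of the zero section in $T^*\cF$. The leaves of $T^*\cF$ are the cotangent bundles of the leaves of $\cF$. We take the neighborhood to be fiberwise convex.

On it, $\theta$ is closed and annihilates the fibers, so it is pulled back from $W$. The closed form $\mu=\varpi+d\lambda$ vanishes on the leaves, so it lies in the ideal generated by $\theta$. In particular its pullback to $W$ is $\theta\wedge\gamma$ with $\dF\gamma=0$. The radial homotopy operator preserves this ideal, so $\mu=\theta\wedge(\gamma+dg)$ for a function $g$. The normal bundle of $Z$ is isometric to the pullback of its restriction $E$ to $\pi(W)$. Replacing $t$ by $e^gt$ now turns \eqref{eq:Z} into \eqref{eq:model}, and $W$ is the graph of a section of $E$.

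Choose local coordinates $(x,q_1,\dots,q_{n-1})$ with $\theta=dx$ and $X=\partial_x$, and write $\lambda=\sum y_i\,dq_i$. Then
\[
\Pi=\Big(\partial_x+\sum\gamma_i\partial_{y_i}\Big)\wedge t\partial_t+\sum\partial_{q_i}\wedge\partial_{y_i},
\]
and therefore
\[
\{y_i-\alpha_i,y_j-\alpha_j\}=\partial_{q_i}\alpha_j-\partial_{q_j}\alpha_i,\qquad
\{y_i-\alpha_i,t-f\}=\partial_{q_i}f+t(\gamma_i-\partial_x\alpha_i).
\]
Setting $t=f$ gives \eqref{eq:defect}, in agreement with \cite[Thm.~3.3]{GZ}.
\end{proof}

Since $L$ is Lagrangian, $\dF f_0+f_0\gamma=0$. Locally $\gamma=\dF a$, and then $e^af_0$ depends on $x$ only. So the sets $W\cap Z=\{f_0=0\}$ and $\Sigma=\{f_0=0,\,df_0=0\}$ are \emph{saturated}, i.e.\ they are unions of leaves of $\cF$. Near $W\setminus Z$ the same equation turns \eqref{eq:model} into $\omega=-d\big(\lambda+\log(t/f_0)\theta\big)$. Hence
\begin{equation}\label{eq:Phi}
\Phi(\xi,t)=\xi+\log(t/f_0)\,\theta,\qquad (\xi,t)\in T^*\cF\oplus E,
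\end{equation}
is a Weinstein chart over $W\setminus Z$.

\section{Foliations defined by a closed one-form}\label{s:fol}

In this section $L$ is any manifold, and $W\subset L$ is an open subset with $\theta$, $X$ and $\cF$ as above. We show that a leafwise primitive on a saturated open set can be corrected so that it extends across the boundary, at least near a given compact set. Recall that the interior, closure and boundary in $W$ of a saturated set are saturated.

\subsection{Basic partitions of unity}
Call a function on an open set $V\subset L$ \emph{basic} if $\dF$ annihilates it on $V\cap W$. The local flow $\varphi_\tau$ of $X$ preserves $\theta$. A \emph{tube} is the image of an open embedding
\[
P\times(-\delta,\delta)\to W,\qquad(q,\tau)\mapsto\varphi_\tau(q),
\]
where $P$ is a connected open subset of a leaf. The next proof uses a classical idea: a leaf of such a foliation which returns arbitrarily close to itself is locally dense (compare \cite{Im}).

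\begin{lemma}\label{pou}
Let $B\subset W$ be saturated, nowhere dense and closed in $L$. Let $K\subset L$ be compact. On some open neighborhood $V$ of $K$ there is a partition of unity $\psi_0,\dots,\psi_l$ by basic functions, such that $\psi_0$ vanishes near $B\cap V$, and for $i\geq1$ the support of $\psi_i$ in $V$ lies in a tube.
\end{lemma}
\begin{proof}
Choose open sets $K\cap B\subset O'\Subset O\Subset W$. Choose $\epsilon>0$ such that for $|\tau|\leq\epsilon$ the flow $\varphi_\tau$ is defined on $\overline O$ and maps $O'$ into $O$. Fix $p\in K\cap B$, and let $P\subset B$ be the leaf of $\cF|_O$ through $p$. Each $\varphi_\tau(P)$ lies in a single leaf of $\cF$, so it is contained in $B$ or disjoint from $B$. Since $B$ is closed and has no interior, there is an open interval $J\subset(0,\epsilon)$ with $\varphi_\tau(P)\cap B=\emptyset$ for $\tau\in J$. We claim that
\begin{equation}\label{eq:gap}
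\varphi_\tau(P)\cap P=\emptyset\qquad\text{for }0<\tau<|J|.
\end{equation}
Suppose that $\varphi_\tau(q)=q'$ with $q,q'\in P$. Then $\varphi_{(j+1)\tau}(q)=\varphi_{j\tau}(q')$, so by induction $\varphi_{j\tau}(P)\subset B$ as long as $j\tau\leq\epsilon$. But some multiple of $\tau$ lies in $J$. This proves \eqref{eq:gap}.

Choose $0<\delta<|J|/2$ so small that the compact set $A=\varphi_{[-\delta,\delta]}(B\cap\overline O)$ misses $K\setminus O'$. By \eqref{eq:gap}, $T=\varphi_{(-\delta,\delta)}(P)$ is a tube. Also by \eqref{eq:gap}, $P$ meets a small flow box in $O$ in at most one plaque, so $P$ is closed in $O$.

Put $T'=\varphi_{[-\delta/2,\delta/2]}(P)$ and $V_p=O'\cup(L\setminus A)$, an open neighborhood of $K$. Then $T'\cap V_p$ is closed in $V_p$. Indeed, let $\varphi_{\tau_j}(q_j)\in T'$ converge to $z\in V_p$, with $\tau_j\to\tau$. Then $z\in A$, so $z\in O'$. Hence $q_j$ converges to $\varphi_{-\tau}(z)\in O$, which must lie in $P$.

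Take a function of $\tau$ with values in $[0,1]$, equal to $1$ near $0$ and supported in $[-\delta/2,\delta/2]$. It defines a function on $T$, which extends by zero to a smooth basic function $\chi_p$ on $V_p$. Finitely many of these functions, say $\chi_1,\dots,\chi_l$, are such that the interiors of the sets $\{\chi_i=1\}$ cover $K\cap B$. Since $B$ is closed, they cover $V\cap B$ for a small neighborhood $V$ of $K$ on which all $\chi_i$ are defined. Set $\psi_i=\chi_i\prod_{j<i}(1-\chi_j)$ for $i\geq 1$, and $\psi_0=\prod_j(1-\chi_j)$.
\end{proof}

\begin{cor}\label{cut}
Let $C\subset W$ be saturated and closed in $L$, and let $K\subset L$ be compact. On some open neighborhood $V$ of $K$ there is a basic function $\chi$ which equals $1$ near $C\cap V$ and whose support in $V$ lies in $W$.
\end{cor}
\begin{proof}
Apply Lemma \ref{pou} to the boundary of $C$. Set $\chi=1$ on $C$ and $\chi=1-\psi_0$ elsewhere.
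\end{proof}

\subsection{Leafwise primitives}
The following statement takes the place of \cite[Lemma~3.16]{GZ}, which treats compact fibrations over the circle.

\begin{prop}\label{prim}
Let $U\subset W$ be a saturated open set whose boundary $B$ in $W$ is closed in $L$. Let $K\subset L$ be compact. There are an open neighborhood $V$ of $K$ and a set $S\subset V\cap W$, closed in $V$, with the following property. If $\eta$ is a closed foliated one-form on $W$ and $\eta|_U=\dF h_0$ with $h_0\in C^\infty(U)$, then there is $h\in C^\infty(V\cap W)$ such that
\[
\dF h=\eta\ \text{ on }V\cap(U\cup B),\qquad h=h_0\ \text{ on }(V\cap U)\setminus S .
\]
\end{prop}
\begin{proof}
Take $V$, the functions $\psi_i$ and their tubes $T_i$ from Lemma \ref{pou}. Let $S$ be the union of the supports of $\psi_1,\dots,\psi_l$.

On a tube $T_i\cong P\times(-\delta,\delta)$ there is a smooth function $h_i$ which is a primitive of $\eta$ on each slice $P\times\{\tau\}$ where $\eta$ is exact. To see this, cover $P$ by contractible open sets $P_a$, each joined to a base point by a fixed path. Integrating $\eta$ in each slice, first along this path and then inside $P_a$, gives a smooth function on $P_a\times(-\delta,\delta)$. Combine these functions with a partition of unity on $P$. On a slice where $\eta$ is exact, they all equal the primitive vanishing at the base point.

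A slice which meets $U$ lies in $U$, so $\dF h_i=\eta$ on $T_i\cap U$. Extend $h_0$ by zero to $W\setminus B$, and set $h=\sum_{i=0}^l\psi_ih_i$. This is smooth on $V\cap W$, because $\psi_0$ vanishes near $B$. The $\psi_i$ are basic, so $\dF h=\eta$ on $V\cap U$. By continuity this holds on $V\cap B$ too.
\end{proof}

\section{From approximate deformations to smooth ones}\label{s:real}

We now prove Theorems \ref{A} and \ref{B}. We isolate an exactness condition which holds for every deformation of order $2k$ (\S\ref{ss:exact}), and we show that it produces a smooth deformation near any compact set (\S\ref{ss:charts}--\S\ref{ss:compact}). Formal deformations are treated in \S\ref{ss:formal}.

Fix $1\leq k\leq\infty$. Let $\fm$ be the maximal ideal of $\RR[[s_1,\dots,s_r]]$, with $\fm^\infty=0$. We write $\equiv$ for congruence modulo $\fm^{k+1}$, and $a_j$ for the homogeneous part of degree $j$ of a series $a$. Fix a smooth function $\kappa\colon\RR^r\to[0,1]$ which equals $1$ for $|s|\leq1/2$ and is supported in $|s|<1$. For a series $a$ whose coefficients are sections of a vector bundle, set
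\[
\cS a=\sum_{j\leq k}a_j\quad\text{if }k<\infty,\qquad\qquad
\cS a=a_0+\sum_{j\geq1}\kappa(s/\epsilon_j)\,a_j\quad\text{if }k=\infty .
\]
As in Borel's lemma, the last sum converges in $C^\infty$ and has Taylor series $a$ if $\epsilon_j\to0$ fast enough. One sequence $(\epsilon_j)$ serves for any countable collection of series, and we always use the same one. The operator $\cS$ is linear and commutes with linear differential operators on the base. Moreover, if $a(p)\equiv0$ at a point $p$, then $(\cS a)(p,s)=0$ for all $s$.

If $\dim L=n-1$, applying $\cS$ in the chart of Lemma \ref{low} proves Theorem \ref{A}. So let $\dim L=n$, and fix a chart as in Proposition \ref{model}.

\subsection{An exactness condition}\label{ss:exact}
Given a deformation of order $k$, let $(\alpha,f)$ be its Taylor series over $W$, and put $\eta=\gamma-\pounds_X\alpha$. By \eqref{eq:defect},
\begin{equation}\label{eq:MC}
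\dF\alpha\equiv0,\qquad \dF\eta\equiv0,\qquad\dF f+f\eta\equiv0 .
\end{equation}
We consider the following condition.
\begin{itemize}
\item[$(E_k)$] There is a saturated open set $U_0\subset L^\circ$ such that $f\equiv0$ on $L^\circ\setminus\overline{U_0}$, and $\eta\equiv\dF h$ on $U_0$ for a series $h$ with coefficients in $C^\infty(U_0)$.
\end{itemize}

\begin{lemma}\label{exact}
Every deformation of order $2k$ satisfies $(E_k)$. One can take for $U_0$ the set of points of $L^\circ$ near which the order of vanishing of $f$ in $s$ is constant, finite and at most $k$.
\end{lemma}
\begin{proof}
Let $\nu(p)$ be the order of the series $f(p)$. Now \eqref{eq:MC} holds modulo $\fm^{2k+1}$. On a contractible plaque, trivialize $E$ by a unit section and choose a series $a$ with $da=\eta$ modulo $\fm^{2k+1}$. Then
\begin{equation}\label{eq:const}
e^af\ \text{ is constant on the plaque, modulo }\fm^{2k+1}.
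\end{equation}
So the set $\{\nu=m\}$ is saturated for each finite $m\leq k$. Since $L^\circ$ is saturated, so is $U_0$. Suppose that $p\in L^\circ$ and $f(p)\not\equiv0$. In any open neighborhood of $p$ in $L^\circ$, a point where $\nu$ is minimal belongs to $U_0$, as $\nu$ is upper semicontinuous. Hence $p\in\overline{U_0}$.

To find the primitive, we normalize series. Fix an inner product on each space $R_j$ of homogeneous polynomials of degree $j$. Let $g$ be a real series of finite order $m$. There is a series $h=h(g)$, unique modulo $\fm^{k+1}$, such that $u=e^hg$ satisfies
\[
\|u_m\|=1,\qquad u_{m+j}\perp R_j\cdot u_m\quad\text{for all finite }j\text{ with }1\leq j\leq k .
\]
Indeed, the first condition says that $h_0=-\log\|g_m\|$. Next, $u_{m+j}$ is the sum of $h_ju_m$ and an expression in $h_0,\dots,h_{j-1}$ and $g_m,\dots,g_{m+j}$. Multiplication by $u_m$ is injective, so the $j$-th condition determines $h_j$. This recursion shows that $h(g)$ depends smoothly on $g$ among series of order $m$, and only on $g$ modulo $\fm^{m+k+1}$. Uniqueness gives $h(\pm e^ag)\equiv h(g)-a$.

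Thus $h(f)$ is well defined and smooth on $U_0$. Since $m+k+1\leq2k+1$, \eqref{eq:const} shows that $h(f)-a\equiv h(e^af)$ is constant on each contractible plaque in $U_0$. Therefore $\dF h(f)\equiv\eta$.
\end{proof}

\subsection{Compatible charts}\label{ss:charts}
Transverse intersection points of $L$ and $Z$ can accumulate on $\Sigma$. Near a compact set we can nevertheless arrange that the two kinds of charts overlap only away from $Z$, and that they match there.

\begin{lemma}\label{glue}
Let $K\subset L$ be compact. There are open sets $V\supset K$ and $W_1\subset V\cap W$ such that:
\begin{enumerate}[i)]
\item $C=W_1\cap Z$ is closed in $V$ and contains $\Sigma\cap V$,
\item some Weinstein chart over $V\setminus C$ agrees near $W_1\setminus C$ with the chart $\Phi$ of \eqref{eq:Phi}.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Corollary \ref{cut} to $\Sigma$, obtaining $V$ and $\chi$. The set $(V\cap Z)\setminus\Sigma$ is a hypersurface in $V$, tangent to $\cF$ inside $W$. So $\chi$ is locally constant on it, and takes only countably many values on $V\cap Z$. Choose $c\in(0,1)$ which is not among them. Then $V\cap Z$ is the disjoint union of
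\[
C=Z\cap\{\chi\geq c\}\qquad\text{and}\qquad C'=Z\cap\{\chi\leq c\},
\]
both closed in $V$, and $\Sigma\cap V\subset C\subset W$. Choose $\rho\in C^\infty(V)$ equal to $1$ near $C$, with support in $(V\cap W)\setminus C'$. Let $W_1$ be the interior of $\{\rho=1\}$. Then i) holds.

Let $\Phi'$ be any Weinstein chart over $V\setminus C$, and put $N=(V\cap W)\setminus Z$. The map $\Psi=\Phi\circ(\Phi')^{-1}$ is a germ of symplectomorphism of $T^*N$ along the zero section, which it fixes pointwise. Denote by $m_\tau$ fiberwise multiplication by $\tau$. The symplectomorphisms $m_\tau^{-1}\circ\Psi\circ m_\tau$ extend smoothly to $\tau=0$ by the identity. The generator of this isotopy vanishes on $N$, so it has a Hamiltonian $H_\tau$ which vanishes on $N$ together with its differential.

The flow of $\rho H_\tau$ fixes $N$, so it is defined near $N$ up to time one. Its time-one map $\Psi'$ equals $\Psi$ near $W_1\setminus C$, and it is the identity near points outside the support of $\rho$. Hence it extends by the identity to a germ along $V\setminus C$, and $\Psi'\circ\Phi'$ is the chart required in ii).
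\end{proof}

\subsection{Smooth deformations near a compact set}\label{ss:compact}

\begin{prop}\label{realize}
Let $K\subset L$ be compact. A deformation of order $k$ satisfying $(E_k)$ agrees to order $k$, over a neighborhood of $K$, with a smooth deformation. Near $\Sigma$, the first component of the latter can be taken to be $\cS\alpha$.
\end{prop}
\begin{proof}
Condition $(E_k)$ passes to open subsets. So we may replace $L$ and $W$ by the sets $V$ and $W_1$ of Lemma \ref{glue}. Then $C=W\cap Z$ is closed in $L$. In the Weinstein chart of that lemma, the deformation is given over $L\setminus C$ by a series $\beta$ of $b$-one-forms, with
\begin{equation}\label{eq:beta}
d\beta\equiv0,\qquad\qquad \beta=\alpha+\log(f/f_0)\,\theta\quad\text{on }W\setminus C .
\end{equation}

Let $U$ be the disjoint union of $W\setminus C$ and $U_0$. It is open and saturated, and its boundary in $W$ is a closed subset of $C$. Modulo $\fm^{k+1}$, the series $\eta$ has a primitive on $U$: we take $-\log|f|$ on $W\setminus C$, and the one given by $(E_k)$ on $U_0$. Apply Proposition \ref{prim} to each coefficient of degree at most $k$, and shrink $L$ around $K$ once more. We obtain a series $h$ on $W$ and a set $S\subset W$, closed in $L$, which we enlarge to contain $C$, such that
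\begin{enumerate}[a)]
\item $h\equiv-\log|f|$ on $W\setminus S$,
\item at each point of $W$, either $\eta-\dF h\equiv0$ or $f\equiv0$.
\end{enumerate}
In b), the first alternative holds on the closure of $U$. The second holds elsewhere, because $W\setminus\overline U\subset L^\circ\setminus\overline{U_0}$.

Put $u=e^hf$. By \eqref{eq:MC} and b), we have $\dF u\equiv e^hf\,(\dF h-\eta)\equiv0$. Define over $W$
\[
\tilde\alpha=\cS\alpha,\qquad\tilde f=e^{-\cS h}\,\cS u .
\]
This family agrees with $(\alpha,f)$ to order $k$. It satisfies $\dF\tilde\alpha=0$ and
\[
\dF\tilde f+\tilde f(\gamma-\pounds_X\tilde\alpha)=e^{-\cS h}\Big(\cS(\dF u)+\cS u\cdot\cS(\eta-\dF h)\Big).
\]
The first term is zero. At each point, one of the two factors of the second term vanishes for all $s$, by b). So $(\tilde\alpha,\tilde f)$ is a smooth deformation of $W$.

Over $L\setminus S$ we take the smooth deformation given by the closed $b$-forms $\cS\beta$. On $W\setminus S$ we have $u\equiv f_0/|f_0|$ by a), and hence $\log(\tilde f/f_0)=\cS\log(f/f_0)$. By \eqref{eq:Phi} and \eqref{eq:beta}, the two deformations coincide there, so they glue.
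\end{proof}

\begin{proof}[Proof of Theorem \ref{A} i)]
Combine Lemma \ref{exact} and Proposition \ref{realize}, with $K=\overline V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly i) implies ii). Put $U_0=\{p\in L^\circ:f_1(p)\neq0\}$. By \eqref{eq:ext}, condition iii) says that $\pounds_X\alpha_1$ is foliated exact on $U_0$. So ii) implies iii), by Lemma \ref{exact} with $k=1$.

Assume iii). On $L^\circ$ we have $f_0=0$, so $\dF f_1+f_1\gamma=0$. Hence $U_0$ is saturated, and $\gamma=-\dF\log|f_1|$ on $U_0$. Therefore both coefficients of $\eta\equiv\gamma-s\pounds_X\alpha_1$ are exact on $U_0$, and $(E_1)$ holds. Proposition \ref{realize} with $K=L$ gives i).

If $L^\circ$ is empty, then $(E_k)$ holds trivially, and Proposition \ref{realize} gives the last assertion.
\end{proof}

\subsection{Formal deformations}\label{ss:formal}
Let $k=\infty$. We already have smooth deformations near arbitrarily large compact sets. It remains to pass from one to the next as $s$ tends to zero.

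\begin{proof}[Proof of Theorem \ref{A} ii)]
Choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $L$. Lemma \ref{exact} and Proposition \ref{realize} give smooth deformations $\sigma_j$ of neighborhoods of $K_j$, all with the prescribed Taylor series. Only countably many series are involved, so we can use the same operator $\cS$ for all $j$.

We first join $\sigma_j$ to $\sigma_{j+1}$ near $K_j$, through smooth deformations with this Taylor series. Work over a neighborhood of $K_j$ where both are defined. On a neighborhood $W_0\subset W$ of $\Sigma$ they have the form $(\cS\alpha,f')$ and $(\cS\alpha,f'')$. Corollary \ref{cut} gives, near $K_j$, a basic function $\chi$ supported in $W_0$ and equal to $1$ near $\Sigma$. For fixed $\alpha$, the second component of \eqref{eq:defect} is linear in $f$ over the basic functions. Hence
\[
\big(\cS\alpha,\ f'+\tau\chi(f''-f')\big),\qquad\tau\in[0,1],
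\]
extended by $\sigma_j$ outside the support of $\chi$, is a path of smooth deformations. Its endpoint equals $\sigma_{j+1}$ near $\Sigma$. We join this endpoint to $\sigma_{j+1}$ by linear interpolation in a Weinstein chart over the complement of $\Sigma$; this second path is constant near $\Sigma$. Concatenating smoothly, we get a path $\sigma_{j,\tau}$ from $\sigma_{j,0}=\sigma_j$ to $\sigma_{j,1}=\sigma_{j+1}$, along which the Taylor series does not change.

Now view all families as sections in one tubular neighborhood of $L$. For small $\delta_j>0$, set
\[
\Delta_j(p,s)=\sigma_{j,\kappa(s/\delta_j)}(p,s)-\sigma_j(p,s),
\]
extended by zero for $|s|\geq\delta_j$. The difference $\sigma_{j,\tau}-\sigma_j$ is flat at $s=0$, while each derivative of $\kappa(s/\delta_j)$ is bounded by a power of $1/\delta_j$. So we can choose the $\delta_j$, with $\delta_{j+1}<\delta_j/2$, such that $\Delta_j$ has $\mathcal C^j$-norm at most $2^{-j}$ on $K_j\times\RR^r$. Define
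\[
\sigma=\sigma_j+\sum_{i\geq j}\Delta_i\qquad\text{on }\ \operatorname{int}(K_j)\times\{|s|<\delta_j\}.
\]
These definitions are compatible, since $\sigma_j+\Delta_j=\sigma_{j+1}$ for $|s|<\delta_{j+1}$. The sum converges in $C^\infty$ and its terms are flat at $s=0$. So $\sigma$ is smooth near $L\times\{0\}$ and has the prescribed Taylor series. For a fixed $s$ with $\delta_{i+1}\leq|s|<\delta_i$, the section $\sigma(\cdot,s)$ equals $\sigma_{i,\tau}(\cdot,s)$ with $\tau=\kappa(s/\delta_i)$. Its defect is therefore zero.
\end{proof}

\section{Counterexamples}\label{s:ex}

This section proves Theorems \ref{C} and \ref{D}. Given $\theta$, $X$ and a closed foliated one-form $\gamma$ on a manifold $L$, formula \eqref{eq:model} defines a log-symplectic structure on all of $T^*\cF\times\RR$. The zero section is a Lagrangian in the singular locus, and the defect is \eqref{eq:defect}. All examples except that of \S\ref{ss:nc} are of this form. In each of them $T\cF$ is trivial, so the ambient manifold is orientable.

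\subsection{The order $2k$ is optimal}
We rescale an obstructed deformation of the torus in \cite[Ex.~4.11]{GZ}. Let $L=\mathbb T^2$ with coordinates $(x,y)$, and take $\theta=dx$, $X=\partial_x$ and $\gamma=0$. The family $s^k(\sin x\,dy,\,1)$ has defect $(0,-s^{2k}\cos x\,dy)$, so it has order $2k-1$. Suppose that a smooth deformation $(\alpha,f)$ agrees with it to order $k$. The coefficient of $s^{2k}$ in $\dF f=f\pounds_X\alpha$ then shows that $\cos x\,dy$ is foliated exact, which is false. This proves Theorem \ref{C} i).

\subsection{Obstructions of arbitrary order}
We prove Theorem \ref{C} ii). The example has $m+1$ levels. A leaf at each level accumulates on a leaf at the next, and forces one more Taylor coefficient of $f$ to be nonzero there. For $i\geq1$, put
\[
x_i=2^{-i},\qquad\delta_i=2^{-i-3},\qquad c_i=2^{-i^2}.
\]

\emph{The manifold.} Let $A_0,\dots,A_m$ be copies of $\RR^2\times(0,1)$, with coordinates $(x,y,z)$. For $0\leq j<m$ and $i\geq1$, attach a handle
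\[
H_{j,i}=(-\delta_i,\delta_i)\times(i,i+\tfrac12)\times[1,2]
\]
to the top face $z=1$ of $A_j$ by the identity, and to the bottom face of $A_{j+1}$ by $(x,y,2)\mapsto(x+x_i,y,0)$. Attach one more handle $H_*=(-1,0)\times(0,\frac12)\times[1,2]$ to the top face of $A_m$ by the identity, and to its bottom face by $(x,y,2)\mapsto(x,y,0)$. The attaching rectangles in each face are disjoint and locally finite. So the result is a connected Hausdorff $3$-manifold $L$, whose transition maps are translations. Take $\theta=dx$ and $X=\partial_x$.

Let $\phi(z)$ be a smooth function on $[1,2]$, equal to $0$ near $1$ and to $1$ near $2$. Define $\gamma$ and a series $\alpha$ to be zero on the $A_j$, and
\begin{align*}
\gamma&=-\log(c_i)\,d\phi,&\alpha&=x\log(1+s/c_i)\,d\phi&&\text{on }H_{j,i},\\
\gamma&=d\phi,&\alpha&=0&&\text{on }H_* .
\end{align*}
Both are leafwise closed, and $\eta=\gamma-\pounds_X\alpha$ equals $-\log(c_i+s)\,d\phi$ on $H_{j,i}$.

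\emph{A deformation of order $m$.} With $\kappa$ as in \S\ref{s:real} for $r=1$, define $u^{(0)}=1$ and
\[
u^{(j+1)}(x)=s^{j+1}+\sum_{i\geq1}\kappa\Big(\frac{x-x_i}{2\delta_i}\Big)\Big((c_i+s)\,u^{(j)}(x-x_i)-s^{j+1}\Big).
\]
We claim that $u^{(j)}$ is a polynomial in $s$ with smooth coefficients, equal to $s^j$ for $x\leq0$. If this holds for $j$, then $u^{(j)}-s^j$ is flat at $x=0$. The last bracket equals
\[
c_is^j+(c_i+s)\big(u^{(j)}(x-x_i)-s^j\big),
\]
so every derivative of the $i$-th summand is $O(\delta_i^N)$ for all $N$. Hence the sum converges in $C^\infty$, which proves the claim for $j+1$. The summands have disjoint supports, so
\[
u^{(j+1)}(x+x_i)=(c_i+s)\,u^{(j)}(x)\qquad\text{for }|x|<\delta_i .
\]
We therefore get a series $u$ with smooth coefficients on $L$ by setting
\[
u=u^{(j)}\ \text{ on }A_j,\qquad u=(c_i+s)^{\phi}\,u^{(j)}\ \text{ on }H_{j,i},\qquad u=s^m\ \text{ on }H_* .
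\]
The form $\dF u+u\eta$ equals $s^md\phi$ on $H_*$ and vanishes elsewhere. So the truncation of $(\alpha,su)$ at degree $m$ is a deformation of order $m$.

\emph{No extension to order $m+1$.} Suppose that $(\alpha',su')$ is the series of a deformation of order $m+1$ with the same velocity, and put $\eta'=\gamma-\pounds_X\alpha'$. Then
\[
u'=u+O(s),\qquad\eta'=\eta+O(s^2),\qquad\dF u'+u'\eta'=O(s^{m+1}).
\]
Along a path in a leaf, $u'$ is thus multiplied by $\exp(-\int\eta')$, modulo $s^{m+1}$. Let $p_j=(0,0,\frac12)\in A_j$. We claim that $u'(p_j)=s^j+O(s^{j+1})$ for all $j\leq m$. This holds for $j=0$. Suppose that $j<m$ and $u'(p_j)=s^j+bs^{j+1}+O(s^{j+2})$. A leafwise path through $H_{j,i}$ joins $p_j$ to $q_i=(x_i,0,\frac12)\in A_{j+1}$. Modulo $s^{j+2}$, this gives
\[
u'(q_i)=(c_i+s)(s^j+bs^{j+1})=c_is^j+(1+bc_i)s^{j+1}.
\]
Since $q_i\to p_{j+1}$ and $c_i\to0$, the claim follows for $j+1$.

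For $-1<x<0$, the point $(x,0,\frac12)\in A_m$ lies on a leafwise loop through $H_*$, whose multiplier is $e^{-1}+O(s)$. Hence $u'=O(s^{m+1})$ at this point. Letting $x\to0$ contradicts $u'(p_m)=s^m+O(s^{m+1})$. This proves Theorem \ref{C} ii).

\subsection{Normal crossings}\label{ss:nc}
Let $L\to\mathbb T^2$ be the circle bundle of Euler number one. It has a coframe $\theta_1,\theta_2,\zeta$, where the $\theta_i$ are closed forms pulled back from the base, and $\zeta$ is a connection form with $d\zeta=\theta_1\wedge\theta_2$. Let $X_1,X_2,X_3$ be the dual frame. On $L\times\RR^3$, with fiber coordinates $(t_1,t_2,y)$, consider
\[
\Pi=X_1\wedge t_1\partial_{t_1}+X_2\wedge t_2\partial_{t_2}+X_3\wedge\partial_y+y\,t_1\partial_{t_1}\wedge t_2\partial_{t_2}.
\]
Where $t_1t_2\neq0$, it corresponds to the symplectic form $-d(\log|t_1|\,\theta_1+\log|t_2|\,\theta_2+y\zeta)$, so it is Poisson. Its top power is $t_1t_2$ times a nowhere vanishing multivector field, and $L\times\{0\}$ is Lagrangian.

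The constant section $(s,s,s)$ has defect $s^3\partial_{t_1}\wedge\partial_{t_2}$. So $v=(1,1,1)$ is a first order deformation with $Kr(v)=0$. Suppose that $(f,g,a)$ is a smooth deformation with velocity $v$. For small $s>0$ all three functions are positive, and the one-form $\log(f)\,\theta_1+\log(g)\,\theta_2+a\zeta$ is closed. Its integral over a circle fiber is nonzero. This is impossible, because the fiber is trivial in $H_1(L;\RR)$. This completes the proof of Theorem \ref{C}.

\subsection{Failure of formality}
Recall that a DGLA is formal if a chain of quasi-isomorphisms joins it to its cohomology. Over $\RR$, this is equivalent to the existence of an $L_\infty$-quasi-isomorphism between the two.

We use the following invariant. Let $R=\RR[s]/(s^2)$. A degree one cocycle $v$ of a DGLA $\fg$ defines a DGLA $\fg_v=(\fg\otimes R,\,d+s[v,\cdot\,])$ over $R$. Up to isomorphism it depends only on the class of $v$, as one sees by conjugating with $1+s[h,\cdot\,]$ for $h\in\fg^0$. By the five lemma, a quasi-isomorphism $F\colon\fg\to\fg'$ induces a quasi-isomorphism $\fg_v\to\fg'_{F(v)}$. Consequently, if $\fg$ is formal and $H^1(\fg)$ is central in $H(\fg)$, then for all $v$
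\begin{equation}\label{eq:formal}
H(\fg_v)\cong H(\fg)\otimes R\quad\text{as graded Lie algebras over }R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
Let $L=\mathbb T^2$, $\theta=dx$, $X=\partial_x$ and $\gamma=c(x)\,dy$, where $c(x)=x^2$ near $0$ and $c$ has no other zero. The DGLA of \cite[Cor.~3.10]{GZ} is $\Omega^\bullet(\cF)\oplus\Omega^{\bullet-1}(\cF)$, with
\begin{align*}
d(\alpha,\beta)&=(-\dF\alpha,\ -\dF\beta-\gamma\wedge\beta),\\
[(\alpha,\beta),(\alpha',\beta')]&=\big(0,\ \pounds_X\alpha\wedge\beta'-(-1)^{|\alpha||\alpha'|}\pounds_X\alpha'\wedge\beta\big).
\end{align*}
By Fourier series in $y$, the operators $\partial_y$ and $\partial_y+c(x)$ are invertible on functions with zero average in $y$. So the elements independent of $y$ form a quasi-isomorphic sub-DGLA $\fh$. Write $A=C^\infty(S^1)$ and use the frame $dy$. Then $\fh^0=A$, $\fh^1=A\oplus A$ and $\fh^2=A$. The nonzero operations are
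\begin{gather*}
d(a,f)=-cf,\qquad[(a,f),(b,g)]=a'g+b'f,\\
[h,(a,f)]=(0,h'f),\qquad[h,w]=h'w,
\end{gather*}
where $h\in\fh^0$, $w\in\fh^2$, and primes now denote derivatives in $x$.

Thus $H^0(\fh)=A$, the space $H^1(\fh)=A\oplus0$ is central, and $H^2(\fh)=\RR[x]/(x^2)$. Every element of $H^0(\fh)\otimes R$ acts on the free $R$-module $H^2(\fh)\otimes R=R[x]/(x^2)$ as multiplication by some $b_0+b_1x$. All these operators satisfy $\operatorname{tr}^2-4\det=0$.

Now take $v=(a,0)$, with $a'=1$ near $0$. Then $H^0(\fh_v)=A\otimes R$ and
\[
H^2(\fh_v)=(A\otimes R)/(c-sa')=R[x]/(x^2-s),
\]
where we used that the ideal contains $(c-sa')(c+sa')=c^2$. This module is free with basis $1,x$. A function $h\in A$ with $h'=x$ near $0$ acts on it as multiplication by $x$, for which $\operatorname{tr}^2-4\det=4s\neq0$. So \eqref{eq:formal} fails for $\fh$, and the DGLA is not formal.
\end{proof}

\end{document}
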